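\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\ft{\mathfrak t}
\newcommand\VW{\mathsf{VW}}
\newcommand\J{\mathsf J}
\newcommand\vir{\mathrm{vir}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\title{Vafa-Witten invariants of K3 surfaces via Quot schemes}
\author{Claude}
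\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We give a short proof of Tanaka and Thomas's formula for the $SU(r)$ Vafa-Witten invariants of a K3 surface, for every rank, second Chern class and polarisation.

We frame semistable sheaves by a rigid bundle of large rank instead of by $\cO_S(-n)$. The space of Joyce-Song pairs becomes a Quot scheme whose kernels are all slope stable, and Markman's theorem on smooth moduli spaces reduces the count to rank 1.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(S,\cO_S(1))$ be a polarised complex K3 surface. Fix an algebraic Mukai vector $v$ of rank $r>0$ and an integer $n\gg0$. Tanaka and Thomas \cite[Section 6]{TT} consider the moduli space $\cP^\perp_v$ of triples
$$
(E,\phi,s),\qquad v(E)=v,\quad \phi\in\End(E),\quad \tr\phi=0,\quad s\in H^0(E(n)).
$$
The Higgs pair $(E,\phi)$ is required to be Gieseker semistable, and $s$ must lie in no proper $\phi$-invariant subsheaf with the same reduced Hilbert polynomial. These are Joyce-Song pairs \cite{JS} on $X=S\times\C$. Their symmetric obstruction theory is equivariant for the $\C^*$ action which scales $\phi$, and virtual localisation \cite{GP} defines
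$$
P^\perp_v(n)\ :=\ \int_{[(\cP^\perp_v)^{\C^*}]^{\vir}}\frac1{e(N^{\vir})}\ \in\ \Q.
$$
We reprove the following theorem. We do not assume that $\cO_S(1)$ is generic.

\begin{thm}[\cite{TT,MT}]\label{main}
There are rational numbers $\VW_v$ such that
\begin{equation}\label{def}
P^\perp_v(n)\ =\ (-1)^{\chi(v(n))-1}\,\chi(v(n))\,\VW_v\qquad\text{for all }n\gg0.
\end{equation}
For trivial determinant, writing $\VW_{r,c_2}:=\VW_{(r,0,r-c_2)}$, they are given by
\begin{equation}\label{series}
\sum_{c_2}\VW_{r,c_2}\,q^{c_2}\ =\ \sum_{d|r}\frac d{r^2}\,q^r\sum_{j=0}^{d-1}\eta\Big(e^{\frac{2\pi ij}d}q^{\frac r{d^2}}\Big)^{-24},
\end{equation}
where $\eta(q)^{24}=q\prod_{k\ge1}(1-q^k)^{24}$.
\end{thm}

The case of prime $r$ was predicted by Vafa and Witten \cite{VW}. The difficulty comes from imprimitive $v$, for which strictly semistable sheaves cannot be avoided.

\subsection{Earlier proofs}
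In \cite{TT} the theorem is deduced from two results of Maulik and Thomas \cite{MT}. One compares $\VW_v$ with a Behrend-weighted Euler characteristic. The other evaluates the latter, confirming a conjecture of Toda \cite{To}. Behind these lie Joyce-Song's Hall algebra wall crossing, a degeneration of the product of $S$ with an elliptic curve, and Pandharipande and Thomas's work on the KKV conjecture \cite{PT}.

The simplest proof we know of is Thomas's \cite{Th2}. It first reduces to pairs with $\phi=0$, by \cite{Th1}. It then passes to 1-dimensional sheaves by deformations and derived autoequivalences. The wall crossing formulae of Liu and Kuhn-Liu-Thimm are applied once to return to Gieseker stability, and again to reach Pandharipande-Thomas pairs. Finally these are counted using \cite{KT,KY}. Related $\chi$-independence results for the BPS cohomology of 1-dimensional sheaves have since been proved in \cite{DHKSV}.

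\subsection{This proof}
We keep the first step of \cite{Th2}, which we reprove in Section \ref{higgs}, and replace the others. A pair with $\phi=0$ is a map $A\to E$ with $A=\cO_S(-n)$. In Section \ref{pairs} we check that the normalised count of such pairs does not change when we change the bundle $A$ or, if $c_1=0$, the surface.

The main point is then to choose them well. In Section \ref{quot} we take $\Pic S=\Z H$ and $A$ rigid of large rank, with $c_1(A)=-H$. Mukai's inequality $v^2\ge-2$ shows that
$$
\text{a pair $A\to E$ is stable}\quad\Longleftrightarrow\quad\text{it is surjective.}
$$
We may therefore forget the semistable sheaf $E$ and remember only the kernel, which has $c_1=-H$ and is slope stable. The count becomes an integral over a smooth fine moduli space, and the same integral arises for a vector $v$ of rank 1.

Besides foundational facts about K3 surfaces, moduli spaces and virtual cycles, we use G\"ottsche's formula and one substantial result: Markman's Theorem \ref{markman}. It concerns only smooth moduli spaces of stable sheaves with primitive Mukai vector. We need no Behrend functions, Hall algebras, degenerations, stability conditions on the derived category or curve counts. All that remains of wall crossing is the localisation in Lemma \ref{framing}. The methods of \cite{MT,Th2} do yield further results which we do not address: the comparison with weighted Euler characteristics, the values of $\VW_v$ for other determinants, and the $K$-theoretic refinement.

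Several of our ingredients are borrowed. The master space in Lemma \ref{framing} is a version of those of Joyce \cite{Jo} and Liu \cite{Liu}. Arguments with sheaves of minimal degree, as in Section \ref{rigid}, are familiar from Yoshioka \cite{Yo} and Markman \cite{Ma1}. Section \ref{kernels} follows the strategy by which Oberdieck \cite{Ob2}, building on \cite{GT}, computed virtual Euler characteristics of Quot schemes on K3 surfaces. The results of Section \ref{fixed} are due to Thomas \cite{Th1}, following \cite{PT}. Our contribution is the choice of framing which turns the count of semistable sheaves into such a Quot scheme problem.

\medskip\noindent\textbf{Notation.}
We put $H=c_1(\cO_S(1))$ and $v(E)=(\rk E,\,c_1(E),\,\chi(E)-\rk E)$. The Mukai pairing is $\langle u,v\rangle=-\chi(u,v)$, so that $(r,c,a)^2=c^2-2ra$, and stable sheaves have $v^2\ge-2$. Unqualified semistability is Gieseker's. The Hilbert scheme $S^{[d]}$ is empty for $d<0$. The weight 1 character of $\C^*$ is $\ft$, with $t=c_1(\ft)$.

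We name $K$-theory classes on a moduli space by their fibres, such as $R\Hom(E,E)$, and write $1$ for the trivial line bundle. For a projective scheme $Y$ with a perfect obstruction theory we set
$$
e^{\vir}(Y)\ :=\ \int_{[Y]^{\vir}}c(T^{\vir}_Y).
$$
By Siebert's formula \cite[Theorem 4.6]{Si}, the cycle $[Y]^{\vir}$ depends only on the scheme $Y$ and the $K$-theory class of $T^{\vir}_Y$.

\section{Joyce-Song pairs on $S$}\label{pairs}

\subsection{Framings}
The semistable sheaves with the same reduced Hilbert polynomial as $v$, together with $0$, form an abelian category $\cC$. By a \emph{subobject} we always mean one in $\cC$.

\begin{defn}
A \emph{framing} for $v$ is a vector bundle $A$ with $\chi(A,v)>0$ and $\Ext^{\ge1}(A,E)=0$ for all semistable $E$ of class $v$. A pair $s\colon A\to E$ of class $v(E)=v$ is \emph{stable} if $E$ is semistable and the image of $s$ lies in no proper subobject of $E$.
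\end{defn}

By boundedness, $\cO_S(-n)$ is a framing for $n\gg0$. Stable pairs have no nontrivial automorphisms. They are the $\delta$-semistable pairs of \cite{Wa,Lin} for a small constant $\delta>0$, and are all $\delta$-stable. By those papers they have a fine projective moduli space $\cP(v,A)$.

The derived stack of semistable sheaves of class $v$, with the derived structure of the Picard stack removed using the determinant map \cite{STV}, is quasi-smooth with obstruction spaces $\Ext^2(E,E)_0$. The spaces $\Hom(A,E)$ form a vector bundle over it, and the stable pairs are open in its total space. This gives $\cP(v,A)$ its usual fixed determinant perfect obstruction theory, equivariant under automorphisms of $A$, with
\begin{equation}\label{T}
T^{\vir}\ =\ \Hom(A,E)-R\Hom(E,E)+1
\end{equation}
of rank $\chi(A,v)+v^2+1$.

\begin{lem}\label{framing}
The number $\J(v):=e^{\vir}(\cP(v,A))\big/\chi(A,v)$ is independent of the framing $A$.
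\end{lem}

\begin{proof}
Take framings $A_1,A_2$ and put $\chi_i=\chi(A_i,v)$. Let $\C^*$ act on $\cP=\cP(v,A_1\oplus A_2)$ by scaling $A_2$. The action lifts to the universal pair, so over the fixed locus $E$ splits into weight spaces. By stability only the two which receive $A_1$ and $A_2$ can be nonzero. A direct sum of pairs $A_i\to E_i$ with $E_i\in\cC$ is stable if and only if both summands are. Thus
$$
\cP^{\C^*}\ =\ \cP(v,A_1)\ \sqcup\ \cP(v,A_2)\ \sqcup\ \bigsqcup\,\cP(v_1,A_1)\times\cP(v_2,A_2),
$$
where $v=v_1+v_2$ runs over splittings into classes of nonzero objects of $\cC$.

On a product the fixed part of \eqref{T} is $T_1^{\vir}+T_2^{\vir}-1$. This is also the class of the product obstruction theory with a trivial obstruction line added, whose virtual cycle is zero. By Siebert's formula the products contribute nothing to localisation.

On $F=\cP(v,A_1)$ the fixed part of \eqref{T} is $T_F^{\vir}$, of rank $f$ say. The moving part is the vector bundle $N=\Hom(A_2,E)\otimes\ft$, with Chern roots $t+x_1,\dots,t+x_{\chi_2}$. So
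\begin{align*}
\int_{[F]^{\vir}}\frac{c_{f+\chi_2-1}(T_F^{\vir}+N)}{e(N)}
\ &=\ \int_{[F]^{\vir}}\Big(c_f(T_F^{\vir})\sum_j\frac1{t+x_j}+c_{f-1}(T^{\vir}_F)\Big)\\
&=\ \frac{\chi_2}t\,e^{\vir}(F).
\end{align*}
The same holds on $\cP(v,A_2)$ with $\chi_1$ and $-t$ in place of $\chi_2$ and $t$. But $\cP$ is projective of virtual dimension $f+\chi_2$, so the integral of $c_{f+\chi_2-1}(T^{\vir})$ over $[\cP]^{\vir}$ vanishes. The localisation formula \cite{GP} therefore reads
\[
\chi_2\,e^{\vir}(\cP(v,A_1))-\chi_1\,e^{\vir}(\cP(v,A_2))\ =\ 0.\qedhere
\]
\end{proof}

\subsection{Changing the surface}

\begin{lem}\label{surface}
If $c_1(v)=0$ then $\J(v)$ is the same for all polarised K3 surfaces.
\end{lem}

\begin{proof}
We may take $H$ primitive. In a family of polarised K3 surfaces the spaces $\cP(v,\cO_S(-n))$ form a projective family with a relative perfect obstruction theory, so $\J(v)$ is locally constant. The moduli space of polarised K3 surfaces of each degree is connected \cite[Chapter 6]{Hu}. So it suffices to link two positive even degrees $h,h'$.

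Consider the lattice $\Z H\oplus\Z H'$ with $H^2=h$, $H'^2=h'$ and $H\cdot H'=N\gg0$. Suppose that $\xi=xH-yH'\ne0$ is orthogonal to some point of the segment $[H,H']$. Then $xy>0$, so we may assume $x,y\ge1$. Hence
$$
\xi\cdot(H'-H)\ =\ x(N-h)+y(N-h')\ \ge\ 2N-h-h'\ >\ 0.
$$
It follows that $\xi\cdot H\le0\le\xi\cdot H'$, and so
$$
-\xi^2\ =\ y\,\xi\cdot H'-x\,\xi\cdot H\ \ge\ \xi\cdot(H'-H)\ \ge\ 2N-h-h'.
$$
In particular $\xi^2\ne-2$, so there is a K3 surface with this Picard lattice on which the whole segment is ample \cite[Chapters 8 and 14]{Hu}.

The walls for sheaves of class $v$ are defined by classes with $-r^3c_2/2\le\xi^2<0$ \cite[Section 4.C]{HL}, so the segment misses them too. Thus $H$ and $H'$ have the same slope semistable sheaves of class $v$, and the slope 0 subsheaves of these all have $c_1=0$. They therefore have the same semistable sheaves, framings and stable pairs.
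\end{proof}

\section{Quot schemes}\label{quot}

In this section $v=(r,0,-m)$, so that $m=c_2-r$ and $v^2=2rm$.

\begin{thm}\label{inst}
$\J(r,0,-m)=e\big(S^{[rm+1]}\big)$.
\end{thm}

We dispose of two cases first.

\medskip\noindent\textbf{Rank 1.}
Here $\cP(v,A)$ is a $\PP^{\chi(A,v)-1}$-bundle over $S^{[m+1]}$. It is smooth of the virtual dimension, so $e^{\vir}=e$ and the theorem holds.

\medskip\noindent\textbf{Negative $m$.}
Let $r\ge2$ and $m<0$; we must show that $\J(v)=0$. By Lemma \ref{surface} we may assume $S$ has Picard rank 1. The stable factors of a semistable $E$ then have classes $(r',0,a')$ with $a'>0$ and $-2r'a'\ge-2$, so they are all $\cO_S$. Since $H^1(\cO_S)=0$ we get $E=U\otimes\cO_S$ with $\dim U=r$, and $\cP(v,A)$ is empty or a Grassmannian. By \eqref{T} its obstruction bundle has class $\End U-1$. This has $r-1$ zero Chern roots, so the virtual cycle vanishes.

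\subsection{A rigid framing}\label{rigid}
From now on $r\ge1$ and $m\ge0$. Fix a multiple $\chi\ge2$ of $r$ with $\chi>rm$. Choose positive integers $\rho,a$ such that
\begin{equation}\label{choice}
ra-\rho m=\chi,\qquad \rho-r>r(\chi+rm),\qquad \gcd(\rho-r,\,a+m)=1.
\end{equation}
This asks that $(x,y)=(\rho-r,a+m)$ be a primitive lattice point with $x$ large on the line $ry-mx=\chi+2rm$. Such points exist. Indeed the line meets $\Z^2$ and misses the origin, so in another basis its lattice points are the $(k,l)$ for a fixed $l\ne0$, and we can take $k\equiv1$ mod $l$.

Let $S$ be a K3 surface with
$$
\Pic S=\Z H,\qquad H^2=2\rho a-2.
$$
The vector $(\rho,-H,a)$ has square $-2$, so it is the class of a slope stable vector bundle $A$ \cite[Chapter 10]{Hu}.

Define $\deg F\in\Z$ by $c_1(F)=(\deg F)H$. For torsion-free sheaves of degree $-1$, slope stability and semistability coincide, and hence agree with Gieseker's notions. A sheaf $F$ of degree $-1$ is torsion-free and stable if and only if \emph{all its nonzero subsheaves have negative degree}. In that case Mukai's inequality says that
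\begin{equation}\label{mukai}
v(F)=(x,-H,y)\quad\text{satisfies}\quad xy\le\rho a.
\end{equation}
We apply this first to extensions by $A$, then to subsheaves of $A$.

\begin{lem}\label{isframing}
$A$ is a framing for $v$, with $\chi(A,v)=\chi$.
\end{lem}

\begin{proof}
Riemann-Roch gives $\chi(A,v)=ra-\rho m=\chi$. Let $E$ be semistable of class $v$. Comparing slopes gives $\Ext^2(A,E)=\Hom(E,A)^*=0$. By Serre duality it remains to split any extension
$$
0\longrightarrow A\longrightarrow F\longrightarrow E\longrightarrow0.
$$
Let $F_0\subset F$ be maximal among subsheaves of degree $\ge0$; it may be zero. Its image in $E$ has degree $\le0$, so $\deg(F_0\cap A)\ge0$. Hence $F_0\cap A=0$ and $\deg F_0=0$. Write $v(E/F_0)=(r',0,-m')$. Semistability of $E$ gives $rm'\le r'm$.

By maximality $F/F_0$ is stable, so \eqref{mukai} gives $(\rho+r')(a-m')\le\rho a$. That is,
$$
r'a\ \le\ (\rho+r')m'.
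$$
The two inequalities combine to give $r'(\chi-r'm)\le0$. As $\chi>rm$ this forces $r'=0$, and then they give $m'=0$. So $F_0\to E$ is an isomorphism, and the extension splits.
\end{proof}

\begin{prop}\label{isquot}
$\cP(v,A)$ is the Quot scheme $\Quot(A,v)$ of all quotients of $A$ of class $v$.
\end{prop}

\begin{proof}
Let $Q$ be a quotient of $A$ of rank $0<r'\le r$. We claim that its reduced Hilbert polynomial satisfies
\begin{equation}\label{pQ}
p_Q\ \ge\ p_v.
\end{equation}
The kernel has negative degree, so $\deg Q\ge0$, and we need only consider $v(Q)=(r',0,-m')$. The kernel is then stable of degree $-1$, so $(\rho-r')(a+m')\le\rho a$ by \eqref{mukai}. Multiplying by $r$ and using \eqref{choice} gives
$$
(\rho-r')(rm'-r'm)\ \le\ r'(\chi+r'm)\ <\ \rho-r'.
$$
The integer $rm'-r'm$ is therefore $\le0$, which is \eqref{pQ}.

If $s\colon A\to E$ is a stable pair, then \eqref{pQ} and the semistability of $E$ show that the image of $s$ is a subobject. So $s$ is onto.

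Conversely let $E$ be a quotient of $A$ of class $v$. Applying \eqref{pQ} to $E$ modulo its torsion shows that the torsion is zero. Applying it to the other quotients of $E$ shows that $E$ is semistable. Being surjective, the pair is stable. Both conditions are fibrewise, so the two moduli functors agree.
\end{proof}

\subsection{The kernels}\label{kernels}
Let $M$ be the moduli space of stable sheaves $G$ of class
$$
w\ :=\ v(A)-v\ =\ (\rho-r,\,-H,\,a+m).
$$
It is smooth and projective, with $T_M=2-R\Hom(G,G)$. By the last condition of \eqref{choice} there is a universal sheaf $\cG$ \cite[Sections 4.6 and 6.1]{HL}. We have
\begin{equation}\label{gram}
w^2=2rm+2\chi-2>0,\qquad\langle w,v(A)\rangle=\chi-2,\qquad v(A)^2=-2.
\end{equation}
Let $\pi\colon S\times M\to M$ be the projection. Set $K:=R\mathcal Hom_\pi(\cG,A)$, a complex of rank $2-\chi$.

\begin{prop}\label{integral}
There is a power series $\Psi_\chi$, depending only on $\chi$, such that
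$$
e^{\vir}(\cP(v,A))\ =\ \int_Mc(T_M)\,\Psi_\chi\big(\mathrm{ch}_1(K),\mathrm{ch}_2(K),\dots\big).
$$
It is unchanged when $\mathrm{ch}(K)$ is multiplied by $e^\lambda$, for any $\lambda\in H^2(M,\Q)$.
\end{prop}

\begin{proof}
A nonzero map between stable sheaves of degree $-1$ is injective, since otherwise its kernel and image would both have negative degree. As $\rk A>\rk G$, it follows that $\Ext^2(G,A)=\Hom(A,G)^*=0$ for all $G\in M$. So $K$ is represented by a map of vector bundles $K_0\to K_1$, compatibly with base change.

In the projective bundle of lines $p\colon\PP(K_0)\to M$, consider the zero scheme of the composition $\cO(-1)\to K_0\to K_1$. It represents families of sheaves $G\in M$ with a fibrewise nonzero map to $A$. Such a map is fibrewise injective, so it has a flat cokernel $E$ of class $v$. Conversely the kernel of any quotient of class $v$ lies in $M$. Thus the zero scheme is $\Quot(A,v)=\cP(v,A)$, with universal kernel $G=\cG(-1)$.

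This description gives a perfect obstruction theory of class
\begin{align*}
T_M+K(1)-1\ &=\ 1-R\Hom(G,G)+R\Hom(G,A)\\
&=\ 1+R\Hom(G,E),
\end{align*}
which is \eqref{T} because $G=A-E$ in $K$-theory. By Siebert's formula,
$$
e^{\vir}(\cP(v,A))\ =\ \int_{\PP(K_0)}c(T_M)\,c(K(1))\,e(K_1(1)).
$$
Now $c(K(1))$ is a series in $z=c_1(\cO(1))$ and the Chern classes of $K$, with coefficients depending only on $\rk K=2-\chi$. The projective bundle formula gives
$$
p_*\big(z^j\,e(K_1(1))\big)\ =\ c_{j+\chi-1}(-K).
$$
Together these define $\Psi_\chi$. This calculation of $p_*\big(c(K(1))\,e(K_1(1))\big)$ is valid for any bundles $K_0,K_1$ whose ranks differ by $2-\chi$, on any variety. Tensoring both by a line bundle changes neither $\PP(K_0)$ nor the $K_i(1)$. So invariance under $e^\lambda$ holds as a formal identity.
\end{proof}

\subsection{Reduction to rank 1}
The following is a consequence of Markman's work on monodromy \cite{Ma2}. It is the case of a single class $x_1=v(A)$ in Oberdieck's formulation \cite[Theorem 2.9]{Ob1}.\footnote{In the notation there $\lambda=-\theta_{\cG}(w)/w^2$. By Grothendieck-Riemann-Roch the degree $2i$ part of $e^\lambda\,\mathrm{ch}\,R\mathcal Hom_\pi(\cG,A)$ is then $(-1)^iB_i(v(A))$.}

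\begin{thm}[Markman]\label{markman}
Let $M$ be a fine projective moduli space of stable sheaves on a K3 surface, for a primitive Mukai vector $w$ with $w^2>0$ and a $w$-generic polarisation. To a universal sheaf $\cG$ one can associate $\lambda\in H^2(M,\Q)$ so that the following holds. For any vector bundle $A$, the integral over $M$ of a polynomial in the Chern classes of $T_M$ and the graded pieces of $e^\lambda\,\mathrm{ch}\,R\mathcal Hom_\pi(\cG,A)$ depends only on the polynomial and on the numbers
$$
w^2,\qquad\langle w,v(A)\rangle,\qquad v(A)^2.
$$
In particular it does not otherwise depend on the surface, on $w$ or on $A$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{inst}]
We are left with $r\ge2$ and $m\ge0$. Take $\chi=r(m+1)$ and carry out the above construction twice, for $(r,0,-m)$ and for $(1,0,-rm)$. The numbers \eqref{gram} are the same in the two cases. By Proposition \ref{integral} and Theorem \ref{markman}, the two spaces of pairs have the same virtual Euler characteristic. Dividing by $\chi$ and using Lemmas \ref{framing} and \ref{surface},
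\[
\J(r,0,-m)\ =\ \J(1,0,-rm)\ =\ e\big(S^{[rm+1]}\big).\qedhere
\]
\end{proof}

\section{Higgs fields}\label{higgs}

We return to any polarised K3 surface and any $v$ of rank $r>0$. Take $n$ large enough that $A=\cO_S(-n)$ is a framing, and put $\chi=\chi(v(n))$. Then $A$ is also a framing for $v/k$ whenever $k|v$.

A triple $(E,\phi,s)$ defines a sheaf $\cE$ on $X$ and a complex $I^\bullet=\{\cO_X(-n)\to\cE\}$. By definition \cite[Section 6]{TT}, the virtual tangent complex $T^\perp$ of $\cP^\perp_v$ is $R\Hom_X(I^\bullet,I^\bullet)_0[1]$ with the obstruction $H^2(\cO_S)=1$ and the deformation $H^0(K_S)\otimes\ft=\ft$ removed. We use only two facts about it. Firstly it is symmetric, so its obstruction sheaf is $\Omega_{\cP^\perp_v}\otimes\ft$. Secondly, Serre duality and the identity $R\Hom_X(\cE,\cE)=(1-\ft)R\Hom_S(E,E)$ give its equivariant $K$-theory class,
\begin{equation}\label{Tperp}
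T^\perp\ =\ \Hom(A,E)-\Hom(A,E)^\vee\ft+(1-\ft)\big(1-R\Hom(E,E)\big).
\end{equation}

\subsection{Fixed loci}\label{fixed}
Any endomorphism preserves the Harder-Narasimhan filtration, so $(E,\phi)$ is semistable if and only if $E$ is. The $\C^*$ action lifts to the universal triple. Over the fixed locus we therefore have
$$
E=\bigoplus_iE_i\,\ft^{-i},\qquad\phi\colon E_i\to E_{i+1},\qquad s\colon A\to E_0,
$$
with each $E_i\in\cC$. Let $E_0'\subset E_0$ be the smallest subobject containing the image of $s$. The smallest $\phi$-invariant one is $\bigoplus_{i\ge0}\phi^i(E_0')$. So the triple is stable if and only if $(E_0,s)$ is a stable pair and $E$ consists of a chain of surjections
$$
E_0\twoheadrightarrow E_1\twoheadrightarrow\cdots\twoheadrightarrow E_{k-1}\ne0.
$$
The ranks $r_0\ge\dots\ge r_{k-1}$ are locally constant. Fixing them defines an open and closed subscheme $F$ of the fixed locus.

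\begin{lem}\label{cosection}
If $r_0>r_{k-1}$ then $[F]^{\vir}=0$.
\end{lem}

\begin{proof}
Consider the trace-free endomorphism $\theta=\id_{E_{k-1}}-\frac{r_{k-1}}r\id_E$. Since it preserves the grading, the deformation $(E,\phi+\epsilon\theta,s)$ is a vector field on $\cP^\perp_v$ along $F$ of weight $\ft$. It defines an invariant map $\Omega_{\cP^\perp_v}|_F\otimes\ft\to\cO_F$, and so a cosection of the obstruction sheaf of $F$. A surjective cosection forces the virtual cycle to vanish \cite{KL}. So it suffices to show that the vector field is nowhere zero.

At a zero we would have $\theta=[\psi,\phi]$ for some $\psi\in\End(E)$. Pass to the generic point of $S$, where the $E_i$ become vector spaces. Let $U_0\subset E_0$ be the kernel of $\phi^{k-1}$, of dimension $r_0-r_{k-1}>0$, and let $W_0$ be a complement. Then $E$ is the direct sum of the $\phi$-invariant subspaces $U=\bigoplus\phi^iU_0$ and $W=\bigoplus\phi^iW_0$. The $\End U$ block of $[\psi,\phi]$ is a commutator, so has trace zero. But $U$ has no component in $E_{k-1}$, so $\theta$ acts on it by the nonzero scalar $-r_{k-1}/r$. This is a contradiction.
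\end{proof}

\begin{lem}\label{uniform}
For each $k|v$, the locus $F$ where $r_0=\dots=r_{k-1}$ contributes $(-1)^{\chi-1}\chi\,\J(v/k)/k^2$ to $P^\perp_v(n)$. For other $k$ it is empty.
\end{lem}

\begin{proof}
The surjections are isomorphisms, so $k|v$ and $F\cong\cP(v/k,A)$. Moreover $E=E_0\otimes u$ with $u=1+\ft^{-1}+\dots+\ft^{1-k}$. Let $T$ be the class \eqref{T} of $\cP(v/k,A)$ and $f$ its rank. Since $R\Hom(E_0,E_0)$ is self-dual and $(1-\ft)uu^\vee=u-\ft u^\vee$, formula \eqref{Tperp} becomes
\begin{align*}
T^\perp\ &=\ (T-1)u-(T^\vee-1)\ft u^\vee+1-\ft\\
&=\ T-T^\vee\ft^k+\sum_{j=1}^{k-1}\Big(T\ft^{-j}-T^\vee\ft^j+\ft^{j+1}-\ft^{-j}\Big).
\end{align*}
The fixed part is $T$, so $[F]^{\vir}=[\cP(v/k,A)]^{\vir}$ by Siebert's formula. The $j$th summand has Euler class $(-1)^{f+1}(j+1)/j$. The contribution of $F$ is therefore
$$
\frac{(-1)^{(k-1)(f+1)}}k\int_{[F]^{\vir}}e(T^\vee\ft^k)\ =\ \frac{(-1)^{k(f+1)-1}}k\,e^{\vir}\big(\cP(v/k,A)\big).
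$$
The last factor is $(\chi/k)\,\J(v/k)$. Finally $f+1=\chi/k+(v/k)^2+2\equiv\chi/k$ mod $2$, which gives the sign.
\end{proof}

\subsection{The generating series}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{cosection} and \ref{uniform} give \eqref{def} with
$$
\VW_v\ =\ \sum_{k|v}\frac{\J(v/k)}{k^2}\,,
$$
which is independent of $n$ by Lemma \ref{framing}.

Now let $v=(r,0,r-c_2)$. Then $k|v$ if and only if $r=kd$ and $c_2=r+km$ for integers $d,m$, in which case $v/k=(d,0,-m)$. So by Theorem \ref{inst},
\begin{equation}\label{sum}
\sum_{c_2}\VW_{r,c_2}\,q^{c_2}\ =\ \sum_{d|r}\frac{d^2}{r^2}\,q^r\sum_{m\in\Z}e\big(S^{[dm+1]}\big)\,q^{mr/d}.
\end{equation}
We finish as in \cite{TT}. G\"ottsche's formula \cite{Go} is $\sum_le(S^{[l+1]})\,x^l=\eta(x)^{-24}$. Averaging it over the $d$th roots of unity gives
$$
\sum_me\big(S^{[dm+1]}\big)\,x^{dm}\ =\ \frac1d\sum_{j=0}^{d-1}\eta\big(e^{\frac{2\pi ij}d}x\big)^{-24}.
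$$
Setting $x=q^{r/d^2}$ turns \eqref{sum} into \eqref{series}.
\end{proof}

\end{document}
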